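\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbf T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\LD}{\mathrm{LD}}
\newcommand{\Flat}{\mathrm{Flat}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\title{Gaussian free field fluctuations in the lower tail of\\ harmonic first-passage percolation}
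\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider harmonic first-passage percolation for surfaces of dimension $d\ge2$ and codimension $m\ge1$. We condition the least cost over a box of side $n$ to be at most $\zeta n^d$, where $\zeta$ is any number below the typical value. We prove that the lower-tail rate function $J$ is differentiable at $\zeta$, and that the conditioned minimal surface converges to the Gaussian free field at inverse temperature $-J'(\zeta)$. The environment enters the limit only through this number, and it need not be Gaussian, weak or of finite range. For $d\ge3$ the conditioned heights are tight. For $d=2$ we obtain a central limit theorem for the heights and the leading order of their maximum. The free field also appears under exponential tilts whose strength vanishes polynomially in $n$.
\end{abstract}

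\section{Introduction}

\subsection{Framework}

\subsubsection{First-passage percolation for surfaces}
First-passage percolation (FPP) goes back to Hammersley and Welsh \cite{HW} and concerns paths of least cost in a random medium. Kesten \cite{Kes87} extended it to surfaces, whose least cost is a maximal flow. This paper deals with the \emph{harmonic} version of the surface model, in which area is replaced by Dirichlet energy. Physicists call it the elastic manifold. The mathematical study of its minimizers was begun by Dembin, Elboim, Hadas and Peled \cite{DEHP}.

Fix integers $d\ge2$ and $m\ge1$, and let $\Lambda_n:=\{1,\dots,n-1\}^d$ for $n\ge2$. A \emph{surface} is a map $\varphi:\Z^d\to\R^m$ that vanishes outside $\Lambda_n$. On the space $\cS_n$ of surfaces, set
\[
\cE(\varphi,\psi):=\sum_{\{x,y\}}(\varphi(x)-\varphi(y))\cdot(\psi(x)-\psi(y)),\qquad \cE(\varphi):=\cE(\varphi,\varphi),
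\]
the sum being over the edges of $\Z^d$. The \emph{environment} is a family $\tau=(\tau_x)_{x\in\Z^d}$ of i.i.d.\ random continuous functions from $\R^m$ to $\R$. The cost of a surface and the least cost are
\begin{equation}
H_n(\varphi):=\frac12\cE(\varphi)+\sum_{x\in\Lambda_n}\tau_x(\varphi(x)),\qquad \T_n:=\min_{\varphi\in\cS_n}H_n(\varphi).
\end{equation}
The \emph{minimal surface} $\Phi_n$ is the minimizer, ties being broken in lexicographic order. Its existence is checked in Section~\ref{sec:cost}.

Three assumptions are in force throughout. The first two are
\begin{gather}
\tau_0(\cdot+s)\text{ has the same law as }\tau_0\text{ for all }s\in\R^m,\tag{Stat}\label{Stat}\\
\E\Big[\exp\Big(a\max_{[0,1]^m}|\tau_0|\Big)\Big]<\infty\quad\text{for all }a>0.\tag{Moment}\label{Moment}
\end{gather}
The third says that an affine function can be added to the environment at a quadratic price. We require a constant $K\ge1$ such that for all $R\ge1$, all affine $h:\R^m\to\R$ and all nonnegative measurable functions $F_+,F_-$ on $C([-R,R]^m)$,
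\begin{equation}
\E\Big[\sqrt{F_+(\tau_0+h)\,F_-(\tau_0-h)}\Big]\le\exp\Big(KR^m\max_{[-R,R]^m}h^2\Big)\sqrt{\E[F_+(\tau_0)]\,\E[F_-(\tau_0)]}.\tag{Shift}\label{Shift}
\end{equation}
The following examples are verified in Appendix~\ref{app:ex}. The first is the main example of \cite{DEHP}.

\begin{Lemma}\label{lem:ex}
The three assumptions hold in each of the following cases.
\begin{enumerate}[(i)]
\item $\tau_0=b*W$, where $W$ is a white noise on $\R^m$ and $b$ is Lipschitz and compactly supported, with $\int b\neq0$.
\item $\tau_0$ is the multilinear interpolation of i.i.d.\ weights placed on $\Z^m+U$, where $U$ is independent and uniform on $[0,1]^m$. The weights have all exponential moments and a density $e^{-\psi}$, where $\psi\in C^2(\R)$ and $\psi''$ is bounded above.
\item $\tau_0$ is the sum of a field satisfying the three assumptions and of an independent continuous field satisfying only \eqref{Stat} and \eqref{Moment}.
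\end{enumerate}
\end{Lemma}

\subsubsection{Aim of the paper}
Kesten \cite{Kes86} proved that the lower tail of the point-to-point passage time has a rate function. Verges \cite{Ver} lifted this to a large deviation principle for the whole random metric, in which a deviation is realized by a network of abnormally fast curves. For lattice surfaces, the corresponding results are due to Rossignol and Th\'eret \cite{RT} and to Dembin and Th\'eret \cite{DT}. Such theorems give the price of a deviation and its macroscopic geometry. They leave open the law of the optimizer on the rare event. For paths in integrable planar models this law is asymptotically a Brownian bridge \cite{GHZ}. Our aim is to find it for surfaces.

We first need a rate function that has a derivative. Let
\[
\LD_n(\zeta):=\{\T_n\le\zeta n^d\}.
\]

\begin{Theorem}\label{thm:rate}
The limit $\mu:=\lim_n n^{-d}\E[\T_n]$ exists and is finite. There is a convex, continuously differentiable function $J:(-\infty,\mu)\to(0,\infty)$, with $J'<0$, such that for all $\zeta<\mu$,
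\[
\lim_{n\to\infty}-\frac1{n^d}\log\P(\LD_n(\zeta))=J(\zeta).
\]
\end{Theorem}

Our main result, Theorem~\ref{thm:main}, says that on large scales
\[
\P\big(\Phi_n\in\mathrm d\varphi\mid\LD_n(\zeta)\big)\ \approx\ \mathrm{const}\cdot\exp\Big(-\frac{|J'(\zeta)|}{2}\,\cE(\varphi)\Big)\dd\varphi.
\]
Thus a ground state in a random medium, once conditioned, behaves like a surface at positive temperature with no medium at all.

\subsection{Main theorems}

\subsubsection{The limit field}
For $g,\varphi\in\cS_n$, let $\ps g\varphi:=\sum_xg(x)\cdot\varphi(x)$ and $\|g\|_2^2:=\ps gg$. The Green operator $G_n$ on $\cS_n$ is defined by $\cE(G_ng,\varphi)=\ps g\varphi$, and we set
\[
V_n(g):=\ps g{G_ng}.
\]
The \emph{discrete Gaussian free field} $\Gamma_n$ is the random surface with density proportional to $e^{-\cE(\varphi)/2}$. Hence $\ps g{\Gamma_n}$ has law $\mathcal N(0,V_n(g))$. For a continuous $\rho:[0,1]^d\to\R^m$, define $\rho_n\in\cS_n$ by $\rho_n(x):=n^{-d/2-1}\rho(x/n)$ on $\Lambda_n$. Classically,
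\begin{equation}\label{eq:macro}
\|\rho_n\|_2=O(1/n),\qquad V_n(\rho_n)\to V(\rho):=\int\rho\cdot(-\Delta)^{-1}\rho,
\end{equation}
where $\Delta$ is the Dirichlet Laplacian of the unit cube. The \emph{Gaussian free field} is the centered Gaussian process, linear in $\rho$, with variance $V(\rho)$.

\subsubsection{Result statements}

\begin{Theorem}\label{thm:main}
Let $\zeta<\mu$ and $\lambda:=-J'(\zeta)$. Let $g_n\in\cS_n$ satisfy
\begin{equation}\label{eq:test}
V_n(g_n)\to v\in[0,\infty)\qquad\text{and}\qquad(\log n)^{m+4}\|g_n\|_2\to0.
\end{equation}
Conditionally on $\LD_n(\zeta)$, the pair $\big(\ps{g_n}{\Phi_n},\,\zeta n^d-\T_n\big)$ converges in distribution to
\[
\mathcal N(0,v/\lambda)\otimes\mathrm{Exp}(\lambda),
\]
where $\mathrm{Exp}(\lambda)$ is the exponential law of rate $\lambda$. In particular, the finite-dimensional distributions of $\big(\sqrt\lambda\,\ps{\rho_n}{\Phi_n}\big)_\rho$ converge to those of the Gaussian free field.
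\end{Theorem}

A smooth test function of width $r$, normalized so that $V_n$ is of order one, has $\|g\|_2=O(1/r)$. Condition \eqref{eq:test} therefore covers all scales from a power of $\log n$ up to $n$. This gives access to individual heights. We write $\Phi_n^1$ for the first component of $\Phi_n$.

\begin{Theorem}\label{thm:heights}
Let $\zeta<\mu$ and $\lambda:=-J'(\zeta)$.
\begin{enumerate}[(i)]
\item If $d\ge3$, there is $c_d>0$ such that for all $r>0$,
\[
\limsup_{n\to\infty}\ \max_{x\in\Lambda_n}\P\big(|\Phi^1_n(x)|\ge r\mid\LD_n(\zeta)\big)\le2e^{-c_d\lambda r^2}.
\]
\item If $d=2$ and $x_n/n$ converges in $(0,1)^2$, then conditionally on $\LD_n(\zeta)$,
\[
\frac{\Phi^1_n(x_n)}{\sqrt{\log n}}\to\mathcal N\Big(0,\frac1{2\pi\lambda}\Big)\ \text{ in distribution},\qquad
\frac{\max_x\Phi^1_n(x)}{\log n}\to\sqrt{\frac2{\pi\lambda}}\ \text{ in probability}.
\]
\end{enumerate}
\end{Theorem}

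The last result concerns much weaker deviations. Let $\P_{n,\lambda}$ be the probability measure with density proportional to $e^{-\lambda\T_n}$ with respect to $\P$.

\begin{Theorem}\label{thm:weak}
Let $\lambda_n\in(0,1]$ satisfy $\lambda_n\,n^{4/(m+4)}(\log n)^{-4}\to\infty$. Under $\P_{n,\lambda_n}$, the finite-dimensional distributions of $\big(\sqrt{\lambda_n}\,\ps{\rho_n}{\Phi_n}\big)_\rho$ converge to those of the Gaussian free field.
\end{Theorem}

\begin{Remark}
Some hypothesis beyond \eqref{Stat} and \eqref{Moment} is necessary. If each $\tau_x$ is a constant function with a Gaussian value, then $\Phi_n=0$ under any conditioning.
\end{Remark}

\subsection{Open questions and related works}

\paragraph{Conditioned geodesics.}
The closest earlier results are for paths. Basu and Ganguly \cite{BG} showed that the geodesic of exponential last-passage percolation becomes diffusive on the corresponding large deviation event. Liu and Wang \cite{LW} conjectured a Brownian bridge limit in the directed landscape. Ganguly, Hegde and Zhang \cite{GHZ} proved this conjecture and its analogue for the continuum polymer. They obtain tightness from shear invariance and a ratio estimate for tail probabilities, and Lemma~\ref{lem:subg} below rests on the same idea. To identify the limit they use line ensembles and planarity, neither of which is available for surfaces. We know of no earlier limit theorem for the fluctuations of a minimal surface of dimension at least two on a large deviation event.

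\paragraph{The harmonic model.}
Without conditioning, and for smoothed white noise, it is shown in \cite{DEHP} that the heights are at least of order $n^{(4-d)/(m+4)}$ for $d\in\{2,3\}$ and are unbounded for $d=4$. By Theorem~\ref{thm:heights}, an arbitrarily small deviation at speed $n^d$ makes them logarithmic for $d=2$ and tight for $d\in\{3,4\}$. For $d=2$, the amplitude $\lambda_n^{-1/2}$ in Theorem~\ref{thm:weak} can reach that lower bound $n^{2/(m+4)}$ up to logarithms. When $m=1$ this is $n^{0.4}$, while the unconditioned heights are predicted to be of order $n^{0.41\pm0.01}$ (see \cite[Table~1]{DEHP}). The rate function of a pinned version of the model has been computed for $m\to\infty$, by the replica method, by Fyodorov, Lacroix-A-Chez-Toine and Le Doussal \cite{FLL}.

\paragraph{Other models of surfaces.}
We do not obtain Theorem~\ref{thm:main} for Kesten's lattice cutsets. The proof needs the exact shift symmetry of the harmonic model, and on the lattice the answer may depend on the direction. Also, \eqref{Shift} forces the weights to be unbounded below. It would be interesting to treat bounded weights, and to find the exact rate at which $\lambda_n$ may vanish in Theorem~\ref{thm:weak}.

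\subsection{Outline of the proofs}
Section~\ref{sec:prelim} introduces two transformations of the environment. The first translates it vertically by $G_ng$. This preserves its law and adds $\ps g\varphi+\frac12V_n(g)$ to the cost of the translate of $\varphi$. It is the statistical tilt symmetry of \cite{SVBO}, which is also central in \cite{DEHP}. If the minimal surface were carried along by the translation, then $e^{-\lambda\ps g{\Phi_n}-\lambda V_n(g)/2}$ would have mean one under $\P_{n,\lambda}$, and $\Phi_n$ would be Gaussian. In general another surface may become minimal, and one only gets an inequality. That inequality is enough to confine $\Phi_n$ to a slab of height $(\log n)^2$.

The second transformation adds an affine function to each $\tau_x$. Inside so thin a slab this is cheap. We always apply it with both signs at once, as in Pfister's proof of the Mermin--Wagner theorem \cite{Pfi}; see \cite{DEP} for a use in FPP. The first-order changes of likelihood then cancel, so the resulting estimates remain useful on events of probability $e^{-cn^d}$.

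In Section~\ref{sec:rate} we construct $J$ with a polynomial error term. Adding constants to the environment shows that the logarithm of the distribution function of the least cost is almost convex. As $J$ is convex too, $J$ must be differentiable, and we get a local ratio estimate.

Section~\ref{sec:tilt} contains the main step, which is to show that the minimal surface \emph{is} carried along, up to a negligible error. Suppose two nearly minimal surfaces have different values of $\ps g\varphi$. We construct an affine perturbation that favors one of them when added and the other when subtracted. Both perturbed environments then lie much deeper in the tail, and this is too unlikely. The argument is reminiscent of the rounding argument of Aizenman and Wehr \cite{AW}.

In Section~\ref{sec:cond} we replace the conditioning by a smooth tilt, with a vanishing error in total variation, and deduce Theorems~\ref{thm:main} and~\ref{thm:heights}.

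\subsection{Notations and conventions}

\paragraph{Constants and norms.}
The constants $c,C\in(0,\infty)$ do not depend on $n$ and may change between occurrences. We write $\|\varphi\|_\infty$ for the largest absolute value of a component of some $\varphi(x)$. Integer parts are taken componentwise.

\paragraph{Green function.}
The operator $G_n$ acts on each component through a kernel $G_n(x,y)$, which we set to zero outside $\Lambda_n\times\Lambda_n$. We use the following standard facts \cite{LL}. For $d\ge3$ the kernel is uniformly bounded. For $d=2$,
\begin{equation}\label{eq:green}
0\le G_n(x,y)\le\tfrac1{2\pi}\log n+C,\qquad G_n(x,x)+G_n(y,y)-2G_n(x,y)\le C\log(2+|x-y|),
\end{equation}
and $G_n(x_n,x_n)\sim\frac1{2\pi}\log n$ when $x_n/n$ converges in $(0,1)^2$.

\paragraph{The slab.}
Let $R_n:=(\log n)^2$. We denote by $\T_n^*$ the minimum of $H_n$ over $\{\|\varphi\|_\infty\le R_n\}$ and by $\Phi_n^*$ the lexicographically first minimizer. We always have $\T_n\le\T_n^*$, and $(\T_n^*,\Phi_n^*)=(\T_n,\Phi_n)$ on the event
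\[
\Flat_n:=\{\|\Phi_n\|_\infty\le R_n\}.
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{A priori bounds on the cost}\label{sec:cost}
For $z\in\Z^m$, let $\bar\tau_x(z)$ be the maximum of $|\tau_x|$ on $z+[0,1]^m$. Its law does not depend on $x$ or $z$.

We will count integer surfaces as follows. Suppose each vertex of a set $S\subseteq\Lambda_n$ is joined to $\Z^d\setminus\Lambda_n$ through $S$. Let $\cE_S$ be the part of $\cE$ carried by the edges with no endpoint in $\Lambda_n\setminus S$. Then for $a>0$,
\begin{equation}\label{eq:count}
\sum_{z\in(\Z^m)^S}e^{-a\cE_S(z)}\le\Big(\sum_{j\in\Z^m}e^{-a|j|^2}\Big)^{\#S},
\end{equation}
because $z$ is determined by its increments along a spanning forest rooted outside $\Lambda_n$.

For $M\ge0$ and $\eps\in(0,1]$, define the nonnegative variable
\[
Y_n(M,\eps):=\sup_{\varphi\in\cS_n}\Big[\sum_{x\in\Lambda_n}\big(|\tau_x(\varphi(x))|-M\big)_+-\eps\,\cE(\varphi)\Big].
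\]

\begin{Lemma}\label{lem:greedy}
There is $C_0=C_0(d,m)$ such that for all $a\ge1/\eps$,
\[
\log\E\big[e^{aY_n(M,\eps)}\big]\le n^d\Big(C_0a\eps+\log\E\big[e^{a(\bar\tau_0(0)-M)_+}\big]\Big).
\]
\end{Lemma}
\begin{proof}
If $z=\lfloor\varphi\rfloor$, then $\cE(z)\le2\cE(\varphi)+2dmn^d$. As $a\eps\ge1$, it follows that
\[
e^{aY_n(M,\eps)}\le e^{a\eps dmn^d}\sum_{z\in(\Z^m)^{\Lambda_n}}e^{-\cE(z)/2}\prod_{x\in\Lambda_n}e^{a(\bar\tau_x(z(x))-M)_+}.
\]
Take expectations and apply \eqref{eq:count} with $S=\Lambda_n$.
\end{proof}

Write $Y_n:=Y_n(0,1/4)$. Then $H_n(\varphi)\ge\frac14\cE(\varphi)-Y_n$ and $H_n(0)\le Y_n$. So minimizers exist almost surely, and for every $a>0$,
\begin{equation}\label{eq:apriori}
|\T_n|\le Y_n,\qquad\cE(\Phi_n)\le8Y_n,\qquad\E[e^{aY_n}]\le e^{C(a)n^d}.
\end{equation}
Jensen's inequality gives $\E[e^{-\lambda\T_n}]\ge e^{-C\lambda n^d}$. Uniformly for bounded $\lambda\ge0$, we therefore have $\E_{n,\lambda}[e^{Y_n}]\le e^{Cn^d}$, and hence
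\begin{equation}\label{eq:second}
\E_{n,\lambda}[Y_n^2]\le Cn^{2d}.
\end{equation}

\subsection{Vertical translations}
For a deterministic $f\in\cS_n$, let $(\theta_f\tau)_x(s):=\tau_x(s-f(x))$. By independence and \eqref{Stat}, $\theta_f$ preserves $\P$. For $g\in\cS_n$ we abbreviate $\theta^g:=\theta_{G_ng}$. In the environment $\theta^g\tau$, the cost of $\varphi+G_ng$ is $H_n(\varphi)+\ps g\varphi+\frac12V_n(g)$. Set
\[
\T_n^g:=\T_n\circ\theta^g,\qquad\Phi_n^g:=\Phi_n\circ\theta^g-G_ng.
\]
Then $\Phi_n^g$ minimizes $H_n+\ps g\cdot$, and
\begin{equation}\label{eq:ward}
\T_n^g=H_n(\Phi_n^g)+\ps g{\Phi_n^g}+\tfrac12V_n(g)\ \le\ \T_n+\ps g{\Phi_n}+\tfrac12V_n(g).
\end{equation}

\begin{Definition}
Let $\lambda>0$ and $0\le\delta\le\lambda/2$. A \emph{$(\lambda,\delta)$-tilt} is a function $w:\R\to(0,\infty)$ such that
\[
\Big|\log\frac{w(t+r)}{w(t)}+\lambda r\Big|\le\delta|r|\qquad\text{for all }t,r\in\R.
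\]
We denote by $\P_{n,w}$ the measure with density $w(\T_n)/\E[w(\T_n)]$ with respect to $\P$.
\end{Definition}
A tilt is decreasing, and $\E[w(\T_n)]$ is finite by \eqref{eq:apriori}. The case $\delta=0$ gives $\P_{n,\lambda}$.

\begin{Lemma}\label{lem:subg}
For every $(\lambda,\delta)$-tilt $w$, every nonzero $g\in\cS_n$ and every $r>0$,
\[
\P_{n,w}\big(\ps g{\Phi_n}\ge r\big)\le\exp\Big(-\frac{(\lambda-\delta)r^2}{2V_n(g)}\Big).
\]
\end{Lemma}
\begin{proof}
Let $g':=-rg/V_n(g)$. On the event in question, \eqref{eq:ward} gives $\T_n^{g'}\le\T_n-r^2/(2V_n(g))$, so that
\[
w(\T_n)\le e^{-(\lambda-\delta)r^2/(2V_n(g))}\,w(\T_n^{g'}).
\]
Integrate and use $\E[w(\T_n^{g'})]=\E[w(\T_n)]$.
\end{proof}

Apply the lemma to each component of each height, using $G_\ell(x,x)\le C\log n$ for $\ell\le n$. For $n\ge n_0$ and $2\le\ell\le n$, a union bound gives
\begin{equation}\label{eq:flat}
\P_{\ell,w}\big(\|\Phi_\ell\|_\infty>R_n/2\big)\le e^{-c(\log n)^3}.
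\end{equation}
Here $c$ and $n_0$ depend only on $d$, $m$ and a lower bound on $\lambda$.

\subsection{Affine perturbations}
Let $h=(h_x)_{x\in\Lambda_n}$ be deterministic affine functions. Let $F_\pm\ge0$ depend only on the restrictions of the $\tau_x$, $x\in\Lambda_n$, to $[-R_n,R_n]^m$. Applying \eqref{Shift} to one vertex at a time gives
\begin{equation}\label{eq:MW}
\E\Big[\sqrt{F_+(\tau+h)F_-(\tau-h)}\Big]\le\exp\Big(KR_n^m\sum_{x\in\Lambda_n}\max_{[-R_n,R_n]^m}h_x^2\Big)\sqrt{\E[F_+]\,\E[F_-]}.
\end{equation}
For a Borel set $B\subseteq\cS_n$, let $Q_B(t):=\P(\T_n^*\le t,\ \Phi_n^*\in B)$. Adding the constant $u/\#\Lambda_n$ to every $\tau_x$ adds $u$ to $\T_n^*$ and does not change $\Phi_n^*$. Hence \eqref{eq:MW} yields, for all real $t$ and $u$,
\begin{equation}\label{eq:semi}
Q_B(t)\le e^{\kappa_nu^2}\sqrt{Q_B(t+u)\,Q_B(t-u)},\qquad\text{where }\kappa_n:=\frac{KR_n^m}{\#\Lambda_n}.
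\end{equation}

\section{Rate function}\label{sec:rate}
This section proves Theorem~\ref{thm:rate}, together with a local estimate, Proposition~\ref{prop:local}. We state three lemmas, derive both results from them, and then prove the first two lemmas. The third is proved in Appendix~\ref{app:mu}. Let $Z_n(\lambda):=\E[e^{-\lambda\T_n}]$.

\begin{Lemma}\label{lem:free}
For all $\lambda\ge0$, the limit $\cL(\lambda):=\lim_nn^{-d}\log Z_n(\lambda)$ exists and is finite. Uniformly on compact subsets of $(0,\infty)$,
\[
\log Z_n(\lambda)=n^d\cL(\lambda)+O(n^{d-1/2}).
\]
\end{Lemma}

The function $\cL$ is convex and $\cL(0)=0$. Comparing with the zero surface gives $\cL(\lambda)\ge\log\E[e^{-\lambda\tau_0(0)}]$. Moreover $\tau_0(0)$ is unbounded below, since \eqref{Shift} with $R=1$ and $h\equiv u$ gives
\[
\P(\tau_0(0)\le t)\le e^{Ku^2}\,\P(\tau_0(0)\le t-u)^{1/2}.
\]
So $\cL(\lambda)/\lambda$ is nondecreasing and bounded below, and it tends to infinity with $\lambda$. Define
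\begin{equation}\label{eq:defJ}
\mu:=-\lim_{\lambda\downarrow0}\frac{\cL(\lambda)}\lambda,\qquad J(\zeta):=\max_{\lambda\ge0}\big(-\lambda\zeta-\cL(\lambda)\big).
\end{equation}
Then $J$ is finite and convex on $\R$, and it is positive exactly on $(-\infty,\mu)$. As $\zeta$ ranges over a compact subset of $(-\infty,\mu)$, the maximizers $\lambda$ stay in a compact subset of $(0,\infty)$. Indeed $\cL$ is superlinear, and a maximizer satisfies $J(\zeta)\le\lambda(\mu-\zeta)$. For such $\zeta$ and $\lambda$, Markov's inequality gives, for all $u\in\R$,
\begin{equation}\label{eq:chernoff}
\log\P(\T_n\le\zeta n^d+u)\le-n^dJ(\zeta)+\lambda u+Cn^{d-1/2}.
\end{equation}

\begin{Lemma}\label{lem:lower}
Uniformly for $\zeta$ in compact subsets of $(-\infty,\mu)$, for large $n$,
\[
\log\P(\T_n^*\le\zeta n^d)\ge-n^dJ(\zeta)-Cn^{d-1/4}.
\]
\end{Lemma}

\begin{Lemma}\label{lem:mu}
With $\mu$ as in \eqref{eq:defJ}, $n^{-d}\E[\T_n]\to\mu$.
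\end{Lemma}

\begin{Proposition}\label{prop:local}
Let $\zeta<\mu$ and $q_n(u):=\log\P(\T_n^*\le\zeta n^d+u)$. Then $J$ is differentiable at $\zeta$ and $\lambda:=-J'(\zeta)$ is positive. There is a sequence $\eps_n\to0$, with $\eps_n\ge n^{-1/10}$, such that for large $n$,
\begin{align}
q_n(u)-q_n(0)&\le\lambda u+\eps_n|u|&&\text{for all }u\in\R,\label{eq:locup}\\
q_n(u)-q_n(0)&\ge\lambda u-\eps_n|u|&&\text{for }|u|\le n^{d-1/8}.\label{eq:loclow}
\end{align}
\end{Proposition}
\begin{proof}
By \eqref{eq:semi} with $B=\cS_n$, the function $q_n$ is finite everywhere and $\tilde q_n(u):=q_n(u)+\kappa_nu^2$ is midpoint convex. Being locally bounded, $\tilde q_n$ is convex. Put $a_n:=n^{d-1/8}$ and note that $\kappa_na_n\to0$. By \eqref{eq:chernoff} and Lemma~\ref{lem:lower}, uniformly for $|u|\le2a_n$,
\[
\tilde q_n(u)=-n^dJ(\zeta+u/n^d)+o(a_n).
\]
The slopes of the chords of $\tilde q_n$ over $[-2a_n,-a_n]$ and $[a_n,2a_n]$ therefore tend to $-J'(\zeta-)$ and $-J'(\zeta+)$ respectively. Convexity of $\tilde q_n$ gives $J'(\zeta-)\ge J'(\zeta+)$, and convexity of $J$ gives the reverse inequality. So $J$ is differentiable at $\zeta$. The maximizer in \eqref{eq:defJ} must then equal $-J'(\zeta)$, which is thus positive.

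Every chord of $\tilde q_n$ within $[-a_n,a_n]$ has a slope between the two slopes above, hence equal to $\lambda+o(1)$. The same is true of $q_n$, because $\kappa_na_n\to0$. This proves both bounds for $|u|\le a_n$. For $|u|>a_n$, inequality \eqref{eq:chernoff} and Lemma~\ref{lem:lower} give
\[
q_n(u)-q_n(0)\le\lambda u+Cn^{d-1/4}\le\lambda u+Cn^{-1/8}|u|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Since $\T_n\le\T_n^*$, the rate follows from \eqref{eq:chernoff} and Lemma~\ref{lem:lower}. Lemma~\ref{lem:mu} identifies $\mu$. Proposition~\ref{prop:local} gives the rest, as a differentiable convex function is continuously differentiable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
Let $N\ge n$ and $k:=\lfloor N/n\rfloor$. Consider the boxes $B_i:=ni+\Lambda_n$ for $i\in\{0,\dots,k-1\}^d$, and let $S:=\Lambda_N\setminus\bigcup_iB_i$. Let $\T(B_i)$ be the analogue of $\T_n$ in $B_i$. No edge joins two distinct boxes, so pasting their minimal surfaces gives
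\begin{equation}\label{eq:paste}
\T_N\le\sum_i\T(B_i)+\sum_{x\in S}\tau_x(0),\qquad\#S\le dN^d\Big(\frac1n+\frac nN\Big).
\end{equation}
By independence, $\liminf_NN^{-d}\log Z_N\ge n^{-d}\log Z_n-C/n$. Together with \eqref{eq:apriori}, this shows that $\cL$ exists, is finite, and satisfies $\cL\ge n^{-d}\log Z_n-C/n$.

For the converse take $N=kn$. Then $S$ consists of the vertices with a coordinate divisible by $n$, and $\#S\le dN^d/n$. Since $d\ge2$, inequality \eqref{eq:count} applies to $S$. By \eqref{eq:apriori} and \eqref{eq:second}, there is a constant $A$ such that $\P_{N,\lambda}(\cE(\Phi_N)\le AN^d)\ge1/2$. Assume that this event occurs.

Let $z$ be the restriction of $\lfloor\Phi_N\rfloor$ to $S$. Let $\varphi$ equal $z$ on $S$ and $\Phi_N$ elsewhere. Then $\cE(\varphi-\Phi_N)\le CN^d/n$, so the Cauchy--Schwarz inequality gives
\[
|\cE(\varphi)-\cE(\Phi_N)|\le CN^dn^{-1/2}.
\]
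Let $f^z\in\cS_N$ equal $z$ on $S$ and be harmonic in each $B_i$. Write $\varphi=f^z+\sum_i\chi_i$ with $\chi_i$ supported in $B_i$. These terms are orthogonal for $\cE$, whence
\[
\T_N\ge\tfrac12\cE_S(z)+\sum_i\T(B_i)\circ\theta_{-f^z}-\sum_{x\in S}\bar\tau_x(z(x))-CN^dn^{-1/2}.
\]
For each fixed $z$, the random terms on the right are independent, and $\T(B_i)\circ\theta_{-f^z}$ is distributed as $\T_n$. Summing over $z$ with \eqref{eq:count}, we get
\[
\tfrac12Z_N(\lambda)\le e^{CN^dn^{-1/2}}\,C^{\#S}\,Z_n(\lambda)^{k^d}.
\]
Letting $k\to\infty$ gives $\cL\le n^{-d}\log Z_n+Cn^{-1/2}$. All constants are uniform on compact subsets of $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
We use Cram\'er's change of measure on boxes of side $\ell:=\lfloor\sqrt n\rfloor$. The function $\lambda\mapsto\E_{\ell,\lambda}[\T_\ell]=-(\log Z_\ell)'(\lambda)$ is continuous, and by convexity
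\[
-\frac{\log Z_\ell(2\lambda)-\log Z_\ell(\lambda)}{\lambda}\le\E_{\ell,\lambda}[\T_\ell]\le-\frac{\log Z_\ell(\lambda)}\lambda.
\]
Divide by $\ell^d$ and let $\ell\to\infty$. The limit of the left side tends to $\mu$ as $\lambda\to0$, and the limit of the right side tends to $-\infty$ as $\lambda\to\infty$. For large $n$ there is therefore a value of $\lambda$, in a fixed compact subset of $(0,\infty)$, such that
\[
\E_{\ell,\lambda}[\T_\ell]=(\zeta-n^{-1/4})\ell^d.
\]

Decompose $\Lambda_n$ as in \eqref{eq:paste}, with $(n,\ell)$ in place of $(N,n)$, and let $\Sigma:=\sum_i\T(B_i)$. Let $\mathbb Q$ have density $e^{-\lambda\Sigma}Z_\ell(\lambda)^{-k^d}$ with respect to $\P$. Under $\mathbb Q$ the boxes are independent, and the environment above $S$ keeps its law. The mean of $\Sigma$ is $\zeta n^d-n^{d-1/4}+O(n^{d-1/2})$. By \eqref{eq:second}, its variance is $O(k^d\ell^{2d})=O(n^{2d-1})$. Also $\#S=O(n^{d-1/2})$. Using \eqref{eq:flat} as well, we see that with $\mathbb Q$-probability tending to one,
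\[
|\Sigma-\zeta n^d+n^{d-1/4}|\le\tfrac12n^{d-1/4},\qquad\sum_{x\in S}\tau_x(0)\le\tfrac12n^{d-1/4},
\]
and the minimal surfaces of all boxes are bounded by $R_n$. On this event $\T_n^*\le\zeta n^d$, and by Lemma~\ref{lem:free},
\[
\log\frac{\mathrm d\P}{\mathrm d\mathbb Q}\ge n^d\big(\cL(\lambda)+\lambda\zeta\big)-Cn^{d-1/4}\ge-n^dJ(\zeta)-Cn^{d-1/4}.\qedhere
\]
\end{proof}

\section{Tilted measures}\label{sec:tilt}
This section proves convergence to the free field under tilted measures, and in particular Theorem~\ref{thm:weak}. Fix $\lambda>0$. \emph{Here all constants depend only on $d$, $m$ and $\lambda$.} The environment enters the estimates only through
\[
\eta_n(g):=\sqrt K\,(\log n)^{m+4}\,\|g\|_2.
\]
We say that an event is \emph{very likely} if its $\P_{n,w}$-probability is at least $1-e^{-c(\log n)^3}$ for all $n\ge n_0$ and all $(\lambda,\delta)$-tilts $w$. The constants $c$ and $n_0$ must not depend on the test functions involved.

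\begin{Proposition}\label{prop:rigid}
Let $g,g'\in\cS_n$, with $V_n(g)\le\log n$ and $\eta_n(g)\le1/2$. It is very likely that
\begin{gather}
\big|\T_n^g-\T_n-\ps g{\Phi_n}-\tfrac12V_n(g)\big|\le\eta_n(g),\label{eq:rigidT}\\
\big|\ps{g'}{\Phi_n^g-\Phi_n}\big|\le2\eta_n(g').\label{eq:rigidPhi}
\end{gather}
\end{Proposition}

\begin{Proposition}\label{prop:gauss}
Let $w_n$ be $(\lambda,\delta_n)$-tilts with $\delta_n\to0$. The law of the environment, and hence $K$, may depend on $n$. If $V_n(g_n)\to v<\infty$ and $\eta_n(g_n)\to0$, then under $\P_{n,w_n}$ the variable $\ps{g_n}{\Phi_n}$ converges in distribution to $\mathcal N(0,v/\lambda)$.
\end{Proposition}

\subsection{Nearly minimal surfaces}
Proposition~\ref{prop:rigid} rests on the next lemma, which says that all nearly minimal surfaces in the slab have the same large-scale averages.

\begin{Lemma}\label{lem:key}
For each $g\in\cS_n$, it is very likely that every surface $\varphi$ with $\|\varphi\|_\infty\le R_n$ satisfies
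\begin{equation}\label{eq:key}
|\ps g{\varphi-\Phi_n}|\le\eta_n(g)\,\big(1+H_n(\varphi)-\T_n\big).
\end{equation}
\end{Lemma}
\begin{proof}
By homogeneity we may take $\eta_n(g)=1$. Surfaces in the slab satisfy
\[
|\ps g\varphi|\le A:=R_n\sqrt{m\,\#\Lambda_n}\,\|g\|_2\le Cn^{d/2}.
\]
Let $\beta:=(\log n)^3$, and assume $n$ is so large that $\beta\ge6$. For $a\in\frac13\Z\cap[-A,A]$, define
\[
h^a_x(s):=\beta\Big(g(x)\cdot s-\frac a{\#\Lambda_n}\Big).
\]
Adding $\pm h^a$ to the environment adds $\pm\beta(\ps g\varphi-a)$ to the cost of $\varphi$. Consider the event
\[
E_a:=\big\{\T_n^*(\tau+h^a)\le\T_n-\beta/6\ \text{ and }\ \T_n^*(\tau-h^a)\le\T_n-\beta/6\big\}.
\]

Suppose that $\Flat_n$ occurs and that some $\varphi$ in the slab violates \eqref{eq:key}. Then $y:=|\ps g{\varphi-\Phi_n}|$ exceeds $1$, and both $\varphi$ and $\Phi_n$ cost at most $\T_n+y$. The interval between $\ps g\varphi$ and $\ps g{\Phi_n}$ contains a point $a\in\frac13\Z$ in its middle third. Adding $h^a$ lowers the cost of one of the two surfaces by at least $\beta y/3$, and subtracting $h^a$ does the same for the other. Since $y-\beta y/3\le-\beta/6$, the event $E_a$ occurs.

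It remains to bound the probability of $E_a$. On this event,
\[
e^{\lambda\beta/12}\,w(\T_n)\le\sqrt{w\big(\T_n^*(\tau+h^a)\big)\,w\big(\T_n^*(\tau-h^a)\big)}.
\]
We apply \eqref{eq:MW} with $F_\pm=w(\T_n^*)$. The exponent there is at most
\[
2KR_n^m\beta^2\Big(mR_n^2\|g\|_2^2+\frac{A^2}{\#\Lambda_n}\Big)=4m\beta^2KR_n^{m+2}\|g\|_2^2=4m(\log n)^2.
\]
As $w(\T_n^*)\le w(\T_n)$, we obtain
\[
\P_{n,w}(E_a)\le\exp\Big(4m(\log n)^2-\frac\lambda{12}(\log n)^3\Big).
\]
Sum over the $O(n^{d/2})$ values of $a$, and use \eqref{eq:flat} for $\Flat_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
We first show that $\Phi_n^g$ is very likely to lie in the slab. By Lemma~\ref{lem:subg}, the event $E:=\{\ps g{\Phi_n}\le(\log n)^2\}$ is very likely. On $E$, inequality \eqref{eq:ward} gives $\T_n^g\le\T_n+2(\log n)^2$, so $w(\T_n)\le e^{3\lambda(\log n)^2}w(\T_n^g)$. Since $\theta^g$ preserves $\P$,
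\[
\P_{n,w}\big(E,\ \|\Phi_n\circ\theta^g\|_\infty>R_n/2\big)\le e^{3\lambda(\log n)^2}\,\P_{n,w}\big(\|\Phi_n\|_\infty>R_n/2\big).
\]
By the Cauchy--Schwarz inequality, $\|G_ng\|_\infty^2\le V_n(g)\max_xG_n(x,x)\le C(\log n)^2$. With \eqref{eq:flat}, this shows that $\|\Phi_n^g\|_\infty\le R_n$ is very likely.

We may thus assume that \eqref{eq:key} holds for $\varphi=\Phi_n^g$, with both test functions $g$ and $g'$. Let
\[
D:=H_n(\Phi_n^g)-\T_n\ge0,\qquad y:=\ps g{\Phi_n-\Phi_n^g}.
\]
By \eqref{eq:ward}, $y\ge D$ and the left side of \eqref{eq:rigidT} equals $y-D$. By \eqref{eq:key}, $y\le\eta_n(g)(1+D)$. As $\eta_n(g)\le1/2$, we deduce that $D\le1$ and $y-D\le\eta_n(g)$. This is \eqref{eq:rigidT}. Inequality \eqref{eq:rigidPhi} is \eqref{eq:key} for $g'$ combined with $D\le1$.
\end{proof}

\subsection{Gaussian limit}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
We work under $\P_{n,w_n}$. By Lemma~\ref{lem:subg}, the variables $X_n:=\ps{g_n}{\Phi_n}$ are tight. Fix $s\in\R$ and let
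\[
L_n:=w_n(\T_n^{sg_n})/w_n(\T_n).
\]
This variable has mean one. By \eqref{eq:rigidT}, tightness and $\delta_n\to0$,
\begin{equation}\label{eq:Ln}
\log L_n+\lambda\big(sX_n+s^2v/2\big)\to0\quad\text{in probability}.
\end{equation}
For $M>1$, composing with $\theta^{-sg_n}$ and then using \eqref{eq:ward} gives
\begin{align*}
\E_{n,w_n}[L_n\ind_{L_n>M}]&=\P_{n,w_n}\big(w_n(\T_n)>Mw_n(\T_n^{-sg_n})\big)\\
&\le\P_{n,w_n}\Big(|sX_n|+\tfrac12s^2V_n(g_n)>\frac{\log M}{2\lambda}\Big).
\end{align*}
So $(L_n)$ is uniformly integrable. By \eqref{eq:Ln}, every subsequential limit $X$ of $(X_n)$ satisfies $\E[e^{-\lambda sX}]=e^{\lambda s^2v/2}$ for all real $s$. This identifies its law as $\mathcal N(0,v/\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Consider the environment $\tilde\tau_x(s):=\lambda_n\tau_x(s/\sqrt{\lambda_n})$. Its least cost is $\lambda_n\T_n$ and its minimal surface is $\sqrt{\lambda_n}\,\Phi_n$. It satisfies \eqref{Stat} and \eqref{Moment}. Applying \eqref{Shift} on the cube of radius $R/\sqrt{\lambda_n}$ shows that it satisfies \eqref{Shift} with constant $K\lambda_n^{-(m+4)/2}$. For this environment, \eqref{eq:macro} gives
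\[
\eta_n(\rho_n)=O\big(\lambda_n^{-(m+4)/4}(\log n)^{m+4}/n\big)\to0.
\]
Apply Proposition~\ref{prop:gauss} with $w_n(t)=e^{-t}$. Joint convergence follows by linearity in $\rho$.
\end{proof}

\section{The conditioned surface}\label{sec:cond}
This section proves Theorems~\ref{thm:main} and~\ref{thm:heights}. Fix $\zeta<\mu$, and take $\lambda$, $q_n$ and $\eps_n$ from Proposition~\ref{prop:local}.

\subsection{From conditioning to tilting}
Let $\delta_n:=\eps_n^{1/4}$ and
\begin{equation}\label{eq:wn}
w_n(t):=\int_\R\ind_{\{t\le\zeta n^d+u\}}\,e^{-\lambda u-\delta_n|u|}\dd u.
\end{equation}
Translating the variable $u$ shows that $w_n$ is a $(\lambda,\delta_n)$-tilt for large $n$.

\begin{Proposition}\label{prop:equiv}
Fix $u\in\R$ and let $A_n(u):=\{\T_n\le\zeta n^d+u\}$. Then $\P(A_n(u))/\P(A_n(0))\to e^{\lambda u}$. Moreover, the total variation distance between the laws of $\Phi_n$ under $\P(\,\cdot\mid A_n(u))$ and under $\P_{n,w_n}$ tends to zero.
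\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:equiv}, for $u\ge0$ and $r\in\R$,
\[
\P\big(\ps{g_n}{\Phi_n}\le r,\ \zeta n^d-\T_n\ge u\mid\LD_n(\zeta)\big)=e^{-\lambda u}\,\P_{n,w_n}\big(\ps{g_n}{\Phi_n}\le r\big)+o(1).
\]
Proposition~\ref{prop:gauss} gives the first assertion. The second follows from \eqref{eq:macro} and linearity in $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
Let $\pi_u$ be the law of $\Phi_n^*$ given $\T_n^*\le\zeta n^d+u$, and let $U_n:=\eps_n^{-1/2}\le n^{1/20}$.

\emph{Step 1: $\pi_u$ is close to $\pi_0$ for $|u|\le U_n$.}
Apply \eqref{eq:semi} to a set $B$ and to its complement, at the point $\zeta n^d+u/2$ and with increment $u/2$. Add the two inequalities and use \eqref{eq:locup} and \eqref{eq:loclow}. This gives
\begin{align*}
\sqrt{\pi_0(B)\pi_u(B)}+\sqrt{\pi_0(B^c)\pi_u(B^c)}&\ge\exp\Big(-\kappa_nu^2+q_n(u/2)-\frac{q_n(0)+q_n(u)}2\Big)\\
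&\ge e^{-\kappa_nU_n^2-\eps_nU_n}.
\end{align*}
The right side tends to one. The square of the left side is at most $1-(\pi_0(B)-\pi_u(B))^2$. Hence $\pi_u(B)-\pi_0(B)\to0$, uniformly in $B$ and in $|u|\le U_n$.

\emph{Step 2: the tilted law is close to $\pi_0$.}
By \eqref{eq:wn},
\[
\E\big[w_n(\T_n^*)\ind_{\Phi_n^*\in B}\big]=e^{q_n(0)}\int_\R\pi_u(B)\,\omega_n(u)\dd u,\qquad\omega_n(u):=e^{q_n(u)-q_n(0)-\lambda u-\delta_n|u|}.
\]
For large $n$, Proposition~\ref{prop:local} shows that $\omega_n(u)\le e^{-\delta_n|u|/2}$ everywhere, and that $\omega_n(u)\ge e^{-2}$ for $|u|\le1/\delta_n$. So $\int\omega_n\le4/\delta_n$, and the fraction of this integral coming from $|u|>U_n$ is at most $Ce^{-\delta_nU_n/2}\to0$.

If we replace $(\T_n^*,\Phi_n^*)$ by $(\T_n,\Phi_n)$, the expectation above changes by at most
\begin{equation}\label{eq:outside}
\E\big[w_n(\T_n)\ind_{\Flat_n^c}\big]\le e^{-c(\log n)^3}\,\E[w_n(\T_n)],
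\end{equation}
by \eqref{eq:flat}. With Step 1, it follows that $\P_{n,w_n}(\Phi_n\in B)-\pi_0(B)\to0$ uniformly in $B$. It also follows that $\E[w_n(\T_n)]\le8e^{q_n(0)}/\delta_n$ for large $n$.

\emph{Step 3: removing the slab.}
Now fix $u$. On $A_n(u)$, the variable $w_n(\T_n)$ is bounded below by a positive constant. Therefore \eqref{eq:outside} gives
\[
\P\big(A_n(u)\setminus\Flat_n\big)\le C\delta_n^{-1}e^{-c(\log n)^3}e^{q_n(0)}=o\big(e^{q_n(u)}\big).
\]
The event $\{\T_n^*\le\zeta n^d+u\}$ is contained in $A_n(u)$, and the two agree on $\Flat_n$. Hence $\P(A_n(u))\sim e^{q_n(u)}$, and the law of $\Phi_n$ given $A_n(u)$ is at vanishing distance from $\pi_u$. Proposition~\ref{prop:local} and Steps 1 and 2 complete the proof.
\end{proof}

\subsection{Heights}
We now prove Theorem~\ref{thm:heights}. By Proposition~\ref{prop:equiv} we may work under $\P_{n,w_n}$. Part (i) is then Lemma~\ref{lem:subg}, since the Green kernel is bounded for $d\ge3$.

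Let $d=2$, $I:=\{1,\dots,n\}^2$ and $r:=\lceil\sqrt K(\log n)^{m+6}\rceil$. For $x\in I$, define $g^x\in\cS_n$ so that $\ps{g^x}\varphi$ is the average of $\varphi^1$ over the square $x+\{0,\dots,r-1\}^2$. Set
\[
X_x:=\ps{g^x}{\Phi_n},\qquad c_{xy}:=\ps{g^x}{G_ng^y},\qquad s:=(\log n)^{-2}.
\]
Since $\|g^x\|_2\le1/r$, we have $\eta_n(g^x)\le s$. By \eqref{eq:green}, $0\le c_{xy}\le C\log n$. By \eqref{eq:green} and the convexity of $V_n$, the test function representing $\varphi\mapsto\varphi^1(x)-\ps{g^x}\varphi$ satisfies
\begin{equation}\label{eq:smooth}
V_n\le C\log\log n.
\end{equation}
Thus $c_{x_nx_n}\sim\frac1{2\pi}\log n$, and by Lemma~\ref{lem:subg}, $(\Phi_n^1(x_n)-X_{x_n})/\sqrt{\log n}\to0$ in probability. Proposition~\ref{prop:gauss}, applied to $g^{x_n}/\sqrt{\log n}$, gives the central limit theorem.

We turn to $M_n:=\max_{x\in\Z^2}\Phi_n^1(x)$. Let $\gamma:=\sqrt{2/(\pi\lambda)}$. By Lemma~\ref{lem:subg} and \eqref{eq:green}, for $t>0$,
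\[
\P_{n,w_n}(M_n\ge t)\le n^2\exp\Big(-\frac{(\lambda-\delta_n)\pi t^2}{\log n+C}\Big),
\]
so the mean of $(M_n/\log n-\gamma)_+$ tends to zero. As $M_n\ge\max_IX_x$, it suffices to prove
\begin{equation}\label{eq:goal}
\liminf_{n\to\infty}\frac{\E_{n,w_n}[\max_IX_x]}{\log n}\ge\gamma.
\end{equation}

Let $\Gamma_n$ be an independent free field and $W_x:=\lambda^{-1/2}\ps{g^x}{\Gamma_n}$. We write $\mathbf E$ for the joint expectation. Bolthausen, Deuschel and Giacomin \cite{BDG} proved that $\max\Gamma_n^1/\log n\to\sqrt{2/\pi}$ in probability, in our normalization. By \eqref{eq:smooth}, averaging over squares changes the expected maximum by $O(\sqrt{\log n\log\log n})$. With Fatou's lemma, this gives
\begin{equation}\label{eq:BDG}
\mathbf E[\max\nolimits_IW_x]\ge(\gamma-o(1))\log n.
\end{equation}

We compare $X$ with $W$ by the interpolation used for the Sudakov--Fernique inequality \cite{Cha}. For $X$, Proposition~\ref{prop:rigid} takes the place of Gaussian integration by parts. Fix $\beta>0$, and for $z\in\R^I$ let
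\[
\Psi(z):=\frac1\beta\log\sum_{x\in I}e^{\beta z_x},\qquad p_x(z):=\partial_x\Psi(z).
\]
For $\alpha\in[0,\pi/2]$ let $Z:=X\sin\alpha+W\cos\alpha$. Write $p_x$ for $p_x(Z)$, and set
\[
\mathcal D:=\sum_xp_xc_{xx}-\sum_{x,y}p_xp_yc_{xy}.
\]

\begin{Lemma}\label{lem:ibp}
Uniformly in $\alpha$,
\[
\lambda\,\mathbf E\Big[\sum_xp_xX_x\Big]\ge\beta\sin\alpha\ \mathbf E[\mathcal D]-o(\log n).
\]
\end{Lemma}

Gaussian integration by parts gives $\lambda\,\mathbf E[\sum_xp_xW_x]=\beta\cos\alpha\,\mathbf E[\mathcal D]$. By Lemma~\ref{lem:ibp},
\[
\frac{\mathrm d}{\mathrm d\alpha}\mathbf E[\Psi(Z)]=\cos\alpha\ \mathbf E\Big[\sum_xp_xX_x\Big]-\sin\alpha\ \mathbf E\Big[\sum_xp_xW_x\Big]\ge-o(\log n).
\]
Integrate over $\alpha$, and use \eqref{eq:BDG} and $0\le\Psi(z)-\max_xz_x\le2\beta^{-1}\log n$. The lower limit in \eqref{eq:goal} is then at least $\gamma-2/\beta$. Letting $\beta\to\infty$ proves Theorem~\ref{thm:heights}.

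\begin{proof}[Proof of Lemma~\ref{lem:ibp}]
Let $\vartheta_x:=\theta^{sg^x}$, acting on the environment only. Let $E$ be the event that
\[
|X_y\circ\vartheta_x-X_y-sc_{xy}|\le2s\qquad\text{for all }x,y\in I.
\]
By \eqref{eq:rigidPhi}, $\P_{n,w_n}(E^c)\le n^4e^{-c(\log n)^3}$. Define
\[
\Delta_x:=\log\frac{w_n(\T_n\circ\vartheta_x)}{w_n(\T_n)}+\log\frac{p_x(Z\circ\vartheta_x)}{p_x(Z)}.
\]
Since $\vartheta_x$ preserves $\P$, we have $\mathbf E[p_xe^{\Delta_x}]=\mathbf E[p_x]$. We sum over $x$, using $\sum_xp_x=1$ and $e^{\Delta_x}\ge(1+\Delta_x)\ind_E$. This yields
\begin{equation}\label{eq:jensen}
\mathbf E\Big[\ind_E\sum_xp_x\Delta_x\Big]\le\P_{n,w_n}(E^c).
\end{equation}

By \eqref{eq:ward}, the first term of $\Delta_x$ is at least $-\lambda sX_x-\delta_ns|X_x|-\lambda s^2c_{xx}$. For the second term, note that the first derivative of $\log p_x$ in a direction $v$ is $\beta(v_x-\sum_yp_yv_y)$, and the second derivative is at least $-\beta^2\max_yv_y^2$. On $E$ we use Taylor's formula with $v=Z\circ\vartheta_x-Z$. Since $s^2(\log n)^2=s$, the second term is at least
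\[
\beta s\sin\alpha\,\Big(c_{xx}-\sum_yp_yc_{xy}\Big)-Cs.
\]
Inserting these bounds in \eqref{eq:jensen} and dividing by $s$, we get
\[
\lambda\,\mathbf E\Big[\ind_E\sum_xp_xX_x\Big]\ge\beta\sin\alpha\ \mathbf E[\ind_E\mathcal D]-\delta_n\,\mathbf E\big[\max\nolimits_I|X_x|\big]-C.
\]
Finally $|\mathcal D|\le C\log n$, and Lemma~\ref{lem:subg} gives $\mathbf E[\max_IX_x^2]\le C(\log n)^2$. So the term with $\delta_n$ is $o(\log n)$, and removing the two indicators costs $o(1)$.
\end{proof}

\appendix

\section{Examples of environments}\label{app:ex}
We prove Lemma~\ref{lem:ex}. Stationarity is clear in all three cases. Assumption \eqref{Moment} follows from Fernique's theorem in case (i), from the fact that $[0,1]^m$ involves boundedly many weights in case (ii), and from independence in case (iii). To check \eqref{Shift}, fix $R$ and $h$, and let $\bar h:=\max_{[-R,R]^m}|h|$.

\emph{Case (i).} As $\int b\ne0$, there is an affine function $\tilde h$, depending linearly on $h$, with $b*\tilde h=h$. Let $k$ be its restriction to $[-R-r,R+r]^m$, where $b$ is supported in $[-r,r]^m$. Then $b*k=h$ on $[-R,R]^m$ and $\int k^2\le CR^m\bar h^2$. The Cameron--Martin formula gives
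\[
\E\big[F_\pm(\tau_0\pm h)\,e^{\mp W(k)}\big]=e^{\frac12\int k^2}\,\E[F_\pm(\tau_0)].
\]
Now apply the Cauchy--Schwarz inequality to the square roots of the two integrands.

\emph{Case (ii).} Condition on $U$. Multilinear interpolation reproduces affine functions. So adding $h$ on $[-R,R]^m$ amounts to adding a vector $k$ to the $O(R^m)$ relevant weights, with entries bounded by $2\bar h$. As $\psi''$ is bounded above, the joint density $p$ of these weights satisfies
\[
p(t)\le e^{C|k|^2}\sqrt{p(t+k)\,p(t-k)}.
\]
The Cauchy--Schwarz inequality in $t$ gives \eqref{Shift} conditionally on $U$. A second application, in $U$, removes the conditioning.

\emph{Case (iii).} Apply \eqref{Shift} conditionally on the added field, then use the Cauchy--Schwarz inequality. \qed

\section{Identification of the typical cost}\label{app:mu}
We prove Lemma~\ref{lem:mu}. By Jensen's inequality, $\E[\T_n]\ge-\lambda^{-1}\log Z_n(\lambda)$. Letting $n\to\infty$ and then $\lambda\to0$ gives $\liminf n^{-d}\E[\T_n]\ge\mu$.

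For the converse we use Marton's coupling inequality \cite{Mar} (see also \cite[Chapter~8]{BLM}). It states that a product measure $P$ on $N$ coordinates can be coupled with $P(\,\cdot\mid A)$ so that the expected number of differing coordinates is at most $\sqrt{\frac N2\log(1/P(A))}$.

Take $\zeta<\mu$ so close to $\mu$ that $J(\zeta)\le1/2$, and let $A:=\LD_n(\zeta)$. By Lemma~\ref{lem:lower}, $\P(A)\ge e^{-2J(\zeta)n^d}$ for large $n$. We can thus couple $\tau\sim\P$ with $\tau'\sim\P(\,\cdot\mid A)$ so that they differ at $D$ vertices of $\Lambda_n$, with $\E[D]\le\sqrt{J(\zeta)}\,n^d$. Primes will refer to $\tau'$. Evaluating the cost of $\Phi_n'$ in the environment $\tau$ gives, for all $M$ and $\eps$,
\[
\T_n\le\zeta n^d+2MD+2\eps\,\cE(\Phi_n')+Y_n(M,\eps)+Y'_n(M,\eps).
\]
Given $\eps$, choose $M$ with $\E[e^{(\bar\tau_0(0)-M)_+/\eps}]\le e$. Lemma~\ref{lem:greedy} then gives $\log\E[e^{Y_n(M,\eps)/\eps}]\le(C_0+1)n^d$. By Jensen's inequality, any variable $X\ge0$ satisfies
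\[
\E[X]\le\log\E[e^X],\qquad\E[X\mid A]\le\log\E[e^X]+n^d.
\]
We apply this to $Y_n(M,\eps)/\eps$ and to $Y_n$, and recall from \eqref{eq:apriori} that $\cE(\Phi_n')\le8Y_n'$. We obtain
\[
\limsup_{n\to\infty}n^{-d}\E[\T_n]\le\mu+2M\sqrt{J(\zeta)}+C\eps,
\]
where $C$ depends on neither $\eps$ nor $\zeta$. Let $\zeta\uparrow\mu$, and then $\eps\to0$. \qed

\end{document}
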